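# Raikov's constant and the growth of multiplicative complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_h$ be the best constant in Raikov's 1938 theorem on multiplicative bases of order $h$. The known lower and upper bounds for $c_h$ tend to $1/e$ and $1$, and Kocsis, Matolcsi, Sándor and Tőtős asked whether the upper bound is exact. We prove that $c_h\to1/e$. We also characterize, up to constant factors, the possible growth profiles of two sets with $AB=\mathbb N$, and we solve the three problems posed in *Multiplicative complements II*.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$ and $A(x)=|A\cap[1,x]|$. A set $A$ is a *multiplicative basis of order $h$* if every positive integer is a product of $h$ elements of $A$. Two sets $A,B$ are *complements* if $AB=\mathbb N$. We study how thin such sets can be.

### Raikov's constant

Define
$$c_h=\inf_A\ \limsup_{x\to\infty}\frac{A(x)(\log x)^{1-1/h}}{x},$$
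where $A$ runs over multiplicative bases of order $h$. Raikov [R] proved that $1/\Gamma(1/h)\le c_h<\infty$. Pach and Sándor [PS] proved that $c_h$ lies between two positive absolute constants. The best previous bounds are those of Kocsis, Matolcsi, Sándor and Tőtős [K1]:
$$h!\le\big(\Gamma(1/h)\,c_h\big)^h\le h^h. \tag{1.1}$$
The resulting bounds for $c_h$ tend to $1/e$ and $1$. The upper bound comes from splitting the primes into $h$ classes, and Problem 1 of [K1] asks whether it is always exact. We show that it is the lower bound that is asymptotically correct.

**Theorem 1.** *For all sufficiently large $h$,*
$$\big(\Gamma(1/h)\,c_h\big)^h\le h^{12}\,h!.$$
*Consequently $c_h-1/e\asymp(\log h)/h$ as $h\to\infty$. In particular, $c_h\to1/e$.*

### Growth rates of complements

Complements of sizes $x/(\log x)^a$ and $x/(\log x)^{1-a}$, for $0<a<1$, are constructed in [K1]. In [K2], certain smooth bounds $A(x)\ll f(x)$ are shown to be compatible with $B(x)=o(x)$, without a rate for $B$. We give a necessary and sufficient condition.

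Call $F:[1,\infty)\to[1,\infty)$ a *profile* if $F(1)=1$, $F$ is nondecreasing, and $F(x)/x$ is nonincreasing. The density $F(x)/x$ may drop abruptly and irregularly. The counting function of any set $A\ni1$ has a least profile above it, namely $x\sup_{y\ge x}A(y)/y$. Put
$$H_F(x)=1+\int_1^xF(t)t^{-2}\,dt.$$

**Theorem 2.** *Let $F,G$ be profiles. There are complements with $A(x)\ll F(x)$ and $B(x)\ll G(x)$ if and only if*
$$F(x)H_G(x)+G(x)H_F(x)\gg x\qquad(x\ge1). \tag{1.2}$$
*In that case one can take $A(x)\asymp F(x)$ and $B(x)\asymp G(x)$, with constants depending only on the constant in (1.2).*

For example, if $F(x)\asymp x/(\log x\log\log x)$, then [K2] gives $B(x)=o(x)$. Theorem 2 shows that the optimal profile for $B$ has order $x/\log\log\log x$.

### The three problems of [K2]

Let $\delta(k)$ be the infimum of the upper densities of complements of $k$-element sets. It was known that $1/\log k\ll\delta(k)\ll1/\log\log k$, and Problem 2 of [K2] asks for the order of magnitude.

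**Theorem 3.** *There is a constant $\kappa\in(1,\infty)$ such that $\delta(k)\sim\kappa/\log k$.*

Problem 1 of [K2] asks whether the following upper limit is always positive.

**Theorem 4.** *All infinite complements $A,B$ satisfy*
$$\limsup_{x\to\infty}\frac{\max\{A(x),B(x)\}\sqrt{\log\min\{A(x),B(x)\}}}{x}\ge\frac1{\sqrt\pi}.$$

This is sharp, because [K1] constructs complements with $A(x)\sim B(x)\sim x/\sqrt{\pi\log x}$.

Problem 3 of [K2] asks whether every increasing $f$ with $\sum f(n)/n^2=\infty$ admits complements with
$$A(x)\ll f(x),\qquad B(x)=o(x). \tag{1.3}$$
The answer is yes when $f(x)\ll x/\log x$, and it can be no if the exponent of the logarithm is lowered. A set of integers greater than $1$ is *Behrend* if its set of multiples has density $1$.

**Theorem 5.**

(a) *A set $A\ni1$ has a complement of density zero if and only if $A\setminus\{1\}$ is Behrend.*

(b) *If $f>0$ is nondecreasing and $\sum_{n\ge2}\min\{f(n),n/\log n\}/n^2=\infty$, then there are complements satisfying (1.3).*

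(c) *For every $\lambda>1$ there is a nondecreasing $f(x)\ll x/(\log x)^{1/\lambda}$ with $\sum f(n)/n^2=\infty$ for which no complements satisfy (1.3).*

We do not determine $\kappa$, or $c_h$ for any individual $h\ge2$.

## 2. Standard tools

The letter $p$ denotes a prime. The functions $\Omega(n)$ and $\omega(n)$ count prime factors with and without multiplicity. An integer is *$z$-smooth* if it has no prime factor above $z$. We put
$$\Pi(z)=\prod_{p\le z}(1-1/p)^{-1}\sim e^\gamma\log z.$$
Other notation is local to each section. Besides the prime number theorem, Mertens' estimates and basic probability, we use four results.

**(W)** (Wirsing [W].) If $f$ is multiplicative, $0\le f\le1$, and $\sum_{p\le x}f(p)\sim\alpha x/\log x$ with $\alpha>0$, then
$$\sum_{n\le x}f(n)\sim\frac{e^{-\gamma\alpha}}{\Gamma(\alpha)}\frac{x}{\log x}\prod_{p\le x}\sum_{v\ge0}\frac{f(p^v)}{p^v}.$$

**(U)** ([HT1, Theorem 01].) If $f$ is completely multiplicative and $0\le f(p)\le3/2$, then, with an absolute constant,
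$$\sum_{n\le x}f(n)\ll x\exp\Big(\sum_{p\le x}\frac{f(p)-1}{p}\Big).$$

**(J)** (Janson; [JLR, Theorem 2.14].) Let $X$ count the members of a finite family of sets that lie in a random set with independently chosen elements. Let $\Delta$ be the expected number of ordered pairs of distinct intersecting members that both lie in it. For $0\le t\le\mathbb EX$,
$$\mathbb P(X\le\mathbb EX-t)\le\exp\Big(-\frac{t^2}{2(\mathbb EX+\Delta)}\Big).$$

**(DE)** (Davenport–Erdős [DE].) The lower density of the set of multiples of $A$ is the supremum of the densities of the sets of multiples of its finite subsets.

## 3. Proof of Theorem 1

A suitably weighted random set of the right size represents most integers. The difficulty is to represent the others cheaply. We split each $n$ into $h$ parts using prime classes, and arrange that $n$ can be missed only if one individual part is exceptional. The exceptional parts are rare enough to be added to the basis.

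Throughout, $h$ is large and fixed.

### 3.1. Counting products

For $f:\mathbb N\to[0,\infty)$ and $\alpha>0$, put
$$\|f\|_\alpha=\Gamma(\alpha)\limsup_{x\to\infty}\frac{(\log x)^{1-\alpha}}x\sum_{n\le x}f(n).$$
We identify sets with their indicator functions and write $*$ for Dirichlet convolution.

**Lemma 6.** *If $\|f\|_\alpha$ and $\|g\|_\beta$ are finite, then $\|f*g\|_{\alpha+\beta}\le\|f\|_\alpha\|g\|_\beta$. If $Z$ is the set of $z$-smooth integers, then $\|f*1_Z\|_\alpha\le\Pi(z)\|f\|_\alpha$.*

*Proof.* Fix a small $\eta>0$ and consider $\sum_{uv\le x}f(u)g(v)$. By partial summation, the terms with $\min(u,v)\le x^\eta$ contribute $O((\eta^\alpha+\eta^\beta)x(\log x)^{\alpha+\beta-1})$ for large $x$. Sum the remaining terms first over $v$, and then by parts over $u$. They contribute at most
$$\frac{\|f\|_\alpha\|g\|_\beta+o(1)}{\Gamma(\alpha)\Gamma(\beta)}\,x(\log x)^{\alpha+\beta-1}\int_\eta^{1-\eta}t^{\alpha-1}(1-t)^{\beta-1}\,dt.$$
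Letting $\eta\to0$ gives the first claim.

For the second, $\sum_{n\le x/d}f(n)\ll d^{-1/2}x(\log x)^{\alpha-1}$ uniformly in $d$, and $\sum_{d\in Z}d^{-1/2}<\infty$. Now use dominated convergence and $\sum_{d\in Z}1/d=\Pi(z)$. ∎

For $0<\theta\le1$, define $\tau_\theta$ by $\sum\tau_\theta(n)n^{-s}=\zeta(s)^\theta$. Then $0<\tau_\theta(n)\le\theta^{\omega(n)}$. Put $w=\tau_{1/h}$. The $j$-fold convolution of $w$ is $\tau_{j/h}$, so
$$\sum_{d_1\cdots d_h=n}w(d_1)\cdots w(d_h)=1. \tag{3.1}$$

List the primes as $p_1<p_2<\cdots$. For $1\le l\le h$, let $P_l=\{p_i:i\equiv l \bmod h\}$. Let $N_{l,z}$ consist of the integers, including $1$, composed of primes of $P_l$ exceeding $z$. Write $N_l=N_{l,1}$, and put
$$\beta_l(z)=\prod_{p>z}(1-1/p)^{1/h-1_{P_l}(p)}.$$
The sum of the exponents over any run of consecutive primes has absolute value at most $1$. By Abel summation, the product converges and $\beta_l(z)\le2$. Also $\prod_l\beta_l(z)=1$. By (W),
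$$\|\tau_\theta1_{N_{l,z}}\|_{\theta/h}=\big(\beta_l(z)\Pi(z)^{-1/h}\big)^\theta, \tag{3.2}$$
and the upper limit here is a limit.

Set
$$q=h^5,\quad \lambda=q+h^4,\quad M=2^{h^3},\quad K=(\lambda\,h!)^{1/h},\quad \rho=\frac{(h^{11}h!)^{1/h}}{q\,h!}.$$
Let $\Sigma$ be a set of $M$ *labels*.

### 3.2. A finite matching lemma

A *packet* is a family of $q$ pairwise disjoint $h$-element subsets of $\Sigma$. If each $U_l$ has $h$ elements, a *perfect matching* of the box $U_1\times\dots\times U_h$ is a set of $h$ points of the box that differ pairwise in every coordinate.

**Lemma 7.** *There is $D\subseteq\Sigma^h$ with $|D|\le(1+1/h)\rho M^h$ and the following property. Given any $h$ packets, one can choose $U_l$ from the $l$-th packet so that $D$ contains a perfect matching of $U_1\times\dots\times U_h$.*

*Proof.* Include each point in $D$ independently with probability $\rho$. Let $X$ count the perfect matchings of a fixed box that lie in $D$. With $\xi=h^{11/h}/q$, we have
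$$\mathbb EX=(h!)^{h-1}\rho^h=\xi^h.$$
Given a matching, at most $\binom hj(j!)^{h-1}$ matchings share exactly $h-j$ points with it. Since $j!\le(h!)^{j/h}$,
$$\mathbb EX^2\le\mathbb EX\sum_{j=0}^h\binom hj(j!)^{h-1}\rho^j\le(1+\xi)^h\,\mathbb EX\le2\,\mathbb EX.$$
By Cauchy–Schwarz, $\mathbb P(X>0)\ge h^{11}/(2q^h)$.

Any $h$ packets determine $q^h$ disjoint boxes. The probability that all these boxes fail is therefore at most $\exp(-h^{11}/2)$. There are at most $M^{qh^2}=2^{h^{10}}$ choices of packets, so the required property fails with probability less than $1/(h+1)$. By Markov's inequality, the size bound holds with probability at least $1/(h+1)$. ∎

### 3.3. Factorizations within one prime class

**Lemma 8.** *For each $l$ there are sets $C_l,E_l\subseteq N_l$ and a labelling $C_l\to\Sigma$ such that:*

1. *the set $C_{l,\sigma}$ of elements with label $\sigma$ satisfies $\|C_{l,\sigma}\|_{1/h^2}\le(K/M)\beta_l(1)^{1/h}$;*
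2. *every $n\in N_l\setminus E_l$ has $q$ factorizations into $h$ elements of $C_l$ in which all $qh$ factors have different labels;*
3. *$\|E_l\|_{1/h}\le e^{-h^2}$.*

*Proof.* Include each $d\in N_l$ in $C_l$ with probability $\min\{1,Kw(d)\}$ and give it a uniformly random label. All choices are independent. Property 1 holds almost surely, by (3.2) and the strong law for independent indicators.

Call $p$ a *simple prime* of $n$ if $p\mid n$ and $p^2\nmid n$, and let $k(n)$ count these primes. Call a factorization $n=d_1\cdots d_h$ *regular* if $k(n)\ge1$ and each $d_i$ exceeds $(\log n)^4$ and contains at least $k(n)/(2h)$ simple primes of $n$. Its factors are then distinct.

Let $E_l$ consist of the $n\in N_l$ that do not have $q$ regular factorizations as in property 2. It remains to prove property 3.

*Most factorizations are regular.* Regard (3.1) as a probability distribution on ordered factorizations of $n$. Under it, the simple primes go to independent, uniformly random factors.

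By (W), the average of $2^{-k(n)}$ over $N_l\cap[1,x]$ tends to zero. The probability that some factor is at most $(\log n)^4$, summed over $n\in N_l\cap[1,x]$, is at most
$$h\sum_{d\le(\log x)^4}\ \sum_{\substack{m\le x/d\\ m\in N_l}}\tau_{1-1/h}(m)\ll_h x(\log x)^{1/h-1/h^2-1}\log\log x=o(N_l(x)).$$
So, as $n\to\infty$ outside a subset of $N_l$ of relative density zero, $k(n)\to\infty$ and the regular factorizations have total weight $1-o(1)$.

*The probability of failure.* Consider such $n$. Let $X_n$ count the unordered regular factorizations with all factors in $C_l$. For large $n$, every factor $d$ of a regular factorization has $Kw(d)\le1$. Hence
$$\mathbb EX_n=(1-o(1))K^h/h!=\lambda-o(1).$$

Fix a regular factorization. Any other one that shares a factor with it is obtained by choosing $j\le h-1$ of its factors and refactoring their product $m$ into $j$ new factors. For each choice, the expected number of such refactorizations in $C_l$ is at most
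$$K^j\tau_{j/h}(m)\le K^h(1-1/h)^{k(n)/(2h)}=o(1).$$
Thus $\Delta=o(1)$ in (J), and
$$\mathbb P(X_n<q)\le e^{-h^8/(2\lambda)}+o(1)\le e^{-h^3/3}+o(1).$$
Since $\Delta=o(1)$, with probability $1-o(1)$ no two factorizations counted by $X_n$ share a factor. Among $qh$ distinct factors, a label repeats with probability at most $(qh)^2/M$. Therefore
$$\mathbb P(n\in E_l)\le\varepsilon+o(1),\qquad\text{where }\varepsilon=e^{-h^3/3}+h^{12}2^{-h^3}.$$
It follows that $\mathbb E\,E_l(x)\le(\varepsilon+o(1))N_l(x)$.

*Concentration.* The event $n\in E_l$ depends only on the choices at divisors of $n$ exceeding $(\log n)^4$. For $n,n'\in(\sqrt x,x]$, the two events are independent unless $n,n'$ have a common divisor $d>(\frac12\log x)^4$. The number of such pairs is at most $\sum_d(x/d)^2\ll x^2/(\log x)^4$. This bounds the variance of $E_l(x)-E_l(\sqrt x)$.

By Chebyshev's inequality and Borel–Cantelli, almost surely
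$$E_l(x)\le\mathbb E\,E_l(x)+O(x/\log x)\qquad(x=2^j,\ j\to\infty).$$
Passing to all $x$ costs a factor of at most $2$. Hence $\|E_l\|_{1/h}\le2\varepsilon\beta_l(1)\le4\varepsilon\le e^{-h^2}$. ∎

### 3.4. The basis

Choose $z$ with $h^h\le\Pi(z)\le2h^h$, and let $Z$ be the set of $z$-smooth integers. Put
$$A_0=\bigcup_{(\sigma_1,\dots,\sigma_h)\in D}C_{1,\sigma_1}\cdots C_{h,\sigma_h},\qquad A=A_0\cup\bigcup_{l=1}^h\big(E_lZ\cup N_{l,z}\big).$$

To see that $A$ is a basis, write $n=n_1\cdots n_h$ with $n_l\in N_l$.

Suppose first that some $n_l$ lies in $E_l$. Move the $z$-smooth part of every other $n_j$ into the $l$-th factor. That factor now lies in $E_lZ$, and the $j$-th factor lies in $N_{j,z}$.

Otherwise, the labels of the factorizations in Lemma 8 give a packet for each $l$. Lemma 7 selects one factorization of each $n_l$ and a perfect matching in $D$. Multiplying the factors that belong to each point of the matching gives $h$ elements of $A_0$ with product $n$.

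Finally we count. By Lemmas 6–8 and $\prod_l\beta_l(1)=1$,
$$\|A_0\|_{1/h}\le|D|(K/M)^h\le(1+1/h)\rho\lambda\,h!=(1+1/h)^2(h^{11}h!)^{1/h}.$$
Also $\|N_{l,z}\|_{1/h}\le2/h$ by (3.2), and $\|E_lZ\|_{1/h}\le2h^he^{-h^2}$ by Lemma 6. For large $h$, therefore,
$$\Gamma(1/h)c_h\le\|A\|_{1/h}\le(1+1/h)^2(h^{11}h!)^{1/h}+3\le(h^{12}h!)^{1/h}.$$
The last step uses $h^{1/h}\ge1+(\log h)/h$ and $(h!)^{1/h}\ge h/e$. By Stirling's formula,
$$\frac{(h!)^{1/h}}{\Gamma(1/h)}=\frac1e\Big(1+\frac{\log h}{2h}+O(1/h)\Big).$$
Together with the lower bound in (1.1), this proves Theorem 1. ∎

## 4. Proof of Theorem 2

For a profile $F$, the function $u\mapsto H_F(e^u)$ is positive, increasing and concave. In particular, $H_F(x^2)\le2H_F(x)$. Also $H_F(x)\le1+\log x$. The main step is the following.

**Proposition 9.** *For every profile $F$ there are sets $S,T$ with $S(x)\ll F(x)$ and $T(x)\ll x/H_F(x)$ such that every $n$ equals $st$ with $s\in S$, $t\in T$ and $s\le t$. The constants are absolute.*

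*Proof.* We choose a set of primes whose Euler product follows $H_F$. The part of $n$ composed of these primes may be too large for $S$, so we trim it. A second set of primes makes the total cost of trimming bounded.

**Step 1: the primes.** For $j\ge0$ put
$$y_j=2^{2^j},\qquad U_j=H_F(y_{j+6}),\qquad\theta_j=\log_2(U_{j+1}/U_j)\in[0,1].$$
For $j\ge1$ we have
$$\theta_j\le2\theta_{j-1},\qquad \theta_{j-1}U_j2^{-j}\ll F(y_{j+5})/y_{j+5}. \tag{4.1}$$
The first inequality follows from the concavity of $\log H_F(e^u)$. The second follows from $\theta_{j-1}U_j\ll U_j-U_{j-1}$ and the monotonicity of $F(x)/x$.

The primes of *level* $j\ge1$ are those in $(y_{j-1},y_j]$. Their reciprocal sum is $\log2+O(2^{-j})$. Call level $j$ *poor* if $\theta_j\le1/2$, and *rich* otherwise.

For a finite set $E$, its *$\theta$-fraction* is the subset with counting function $\lfloor\theta E(x)\rfloor$. Let $Q_j$ be the $\theta_j$-fraction of the primes of level $j$. If $j$ is poor, let $M_j$ be the $\theta_{j-1}$-fraction of the remaining primes of that level, and put $\mu_j=\theta_{j-1}/4$. If $j$ is rich, put $M_j=\varnothing$ and $\mu_j=0$. Partial summation gives
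$$\sum_{p\in Q_j}\frac1p=\theta_j\log2+O(2^{-j}),\qquad\sum_{p\in Q_j}\frac1p\ll\theta_j,\qquad\sum_{p\in M_j}\frac1p\ge\mu_j-O(2^{-j}).$$
In particular, the product of $(1-1/p)^{-1}$ over $Q_1\cup\dots\cup Q_j$ is $\asymp U_j$.

**Step 2: the factorization.** If $n<y_6$, take $s=1$. Otherwise define $K\ge1$ by $y_{K+5}\le n<y_{K+6}$. If no prime of $\bigcup_{j\le K}(Q_j\cup M_j)$ divides $n$, again take $s=1$.

In the remaining case, let $p$ be the largest such prime, and let $j$ be its level. Let $J\ge j$ be the first level that is poor or equals $K$. Let $m_l$ be the largest divisor of $n/p$ composed of primes of $Q_l$. Let $i$ be the least $l\le J$ with $\Omega(m_l)>4(J-l)$, or $i=J+1$ if there is none. Put
$$s=p\prod_{l<i}m_l.$$
Since $\sum_{r\ge0}4r2^{-r}=8$, we have $s/p\le y_J^8$. So $s\le y_J^9\le\sqrt n$.

In every case put $t=n/s$. Let $S$ and $T$ be the sets of values obtained.

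**Step 3: counting $S$.** For poor $j$, let $S_j$ consist of the products $pd$, where $p\in Q_j\cup M_j$ and $d\le y_j^8$ is composed of primes of $Q_1\cup\dots\cup Q_j$. For rich $j$, let $S_j$ consist of the integers in $(y_{j-1},y_j^{18}]$ composed of primes of $\bigcup_lQ_l$.

If the level $j$ in Step 2 is poor, then $J=j$ and $s\in S_j$. If it is rich, let $j'\ge J-1$ be the last rich level in $[j,J]$. All levels in $[j,j']$ are rich, and $y_{j-1}<s\le y_{j'}^{18}$. So $s\in S_l$ for one of these levels.

For every $j$ we have $S_j\subseteq(y_{j-1},y_j^{18}]$ and
$$S_j(x)\ll x\theta_{j-1}U_j2^{-j}\ll xF(y_{j+5})/y_{j+5}.$$
For poor $j$, this follows by summing $(Q_j\cup M_j)(x/d)\ll\theta_{j-1}2^{-j}x/d$ over $d$. For rich $j$, sieve with (U) by the primes up to $y_{j-1}$ outside $\bigcup_lQ_l$, and use $\theta_{j-1}>1/4$.

At most six $j$ satisfy $y_{j-1}<x\le y_{j+5}$, and each contributes $O(F(x))$. If $y_{j+5}=y_j^{32}<x$, then $|S_j|\ll y_j^{-14}F(x)$. Summing gives $S(x)\ll F(x)$.

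**Step 4: counting $T$.** Fix $K$ and $x\ge y_{K+4}$, and count the $t\le x$ arising from this $K$. If $s=1$ or $i=J+1$, then $t$ has no prime factor in $Q_1\cup\dots\cup Q_K$. By (U), there are $O(x/U_K)$ such $t$.

Now fix $i\le J$. Then $t=p't'$ with $p'\in Q_i$, where $t'$ has

- at least $4(J-i)$ prime factors in $Q_i$, counted with multiplicity;
- no prime factor in $Q_l$ for $l<i$;
- no prime factor in $Q_l\cup M_l$ for $J<l\le K$.

Apply (U) to $t'\le x/p'$, with weight $3/2$ on $Q_i$, weight $0$ on the excluded primes, and weight $1$ elsewhere. Note that $x/p'\ge y_K$. With $v_J=\exp(-\sum_{J<l\le K}\mu_l)$, the number of these $t$ is
$$\ll\frac{x}{U_K}\,\theta_i\,(2/3)^{4(J-i)}\,2^{J-i}v_J\le\frac{x}{U_K}\,\theta_i2^{i-J}v_J.$$

We claim that the sum of $\theta_i2^{i-J}v_J$ over the possible pairs $(i,J)$ is bounded. The terms with $J=K$ total at most $2$. In all other terms $J$ is poor. If $l$ is the first poor level in $[i,J]$, then $\theta_i\le8\mu_l$: this follows from (4.1) when $l=i$, and from $\theta_{l-1}>1/2$ otherwise. Also $v_J\le e^{(J-l)/4}v_l$. These terms therefore total at most
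$$8\sum_{l\le K}\mu_lv_l\sum_{i\le l}2^{i-l}\sum_{J\ge l}(e^{1/4}/2)^{J-l}\ll\sum_{l\le K}\mu_lv_l\ll\sum_{l\le K}(v_l-v_{l-1})\le1.$$

So each $K$ contributes $O(x/U_K)$ values, all in $[y_{K+4},y_{K+6})$. A value in $(\sqrt x,x]$ requires $y_{K+4}\le x<y_{K+7}$. At most three $K$ qualify, and they have $U_K\ge H_F(x)/2$. Hence $T(x)\ll\sqrt x+x/H_F(x)\ll x/H_F(x)$. ∎

*Proof of Theorem 2.* Suppose that the complements exist. Partial summation gives $\sum_{a\in A,\,a\le x}1/a\ll H_F(x)$, and likewise for $B$. By the monotonicity of $F(x)/x$ and $G(x)/x$,
$$\lfloor x^2\rfloor\le\sum_{a\in A,\,a\le x}B(x^2/a)+\sum_{b\in B,\,b\le x}A(x^2/b)\ll x\big(G(x)H_F(x)+F(x)H_G(x)\big).$$
This proves (1.2).

Conversely, suppose the left side of (1.2) is at least $2cx$. If $G(n)H_F(n)\ge cn$, factor $n=st$ by Proposition 9 for $F$, and put $s$ in $A$ and $t$ in $B$. Since $t\le n\le t^2$,
$$\frac{G(t)}t\ge\frac{G(n)}n\ge\frac c{2H_F(t)}.$$
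If $t$ is the largest value up to $x$ obtained in this way, then the number of such values is at most $T(t)\ll t/H_F(t)\le2G(x)/c$. The number of values $s\le x$ is $O(F(x))$.

All other $n$ satisfy $F(n)H_G(n)\ge cn$, and we treat them symmetrically. This gives complements with the required upper bounds.

Finally, $0\le F(n+1)-F(n)\le1$, so there is a set with counting function $\lfloor F(\lfloor x\rfloor)\rfloor\asymp F(x)$. Adjoin it to $A$, and do the same for $B$. ∎

## 5. Proof of Theorem 3

**Lemma 10.** *For every $\varepsilon>0$ there is $L$ with the following property. For each $z\ge2$ there is a set $R$ of $z$-smooth integers with $\sum_{r\in R}1/r\le1+\varepsilon$ such that every $z$-smooth integer equals $rd$ with $r\in R$ and $d\le z^L$.*

*Proof.* Write a $z$-smooth $m$ as $\prod_{i\ge0}m_i$, where $m_i$ is composed of primes in $(z^{2^{-i-1}},z^{2^{-i}}]$. Call $m_i$ *heavy* if $\Omega(m_i)>N+i$. Let $r$ be the product of the heavy parts. Then $m/r\le z^{\sum(N+i)2^{-i}}=z^{2N+2}$.

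By Mertens' estimate, $\sum(3/2)^{\Omega(m_i)}/m_i\ll1$, where the sum runs over all possible $i$-th parts. So the possible values of $r$ have reciprocal sum at most $\prod_i\big(1+O((2/3)^{N+i})\big)$. Take $N$ large. ∎

Call a set $R$ of $y$-smooth integers *$y$-admissible* if every $y$-smooth integer equals $rb$ with $r\in R$ and $b\le y$. Let $g(y)$ be the infimum of $\sum_{r\in R}1/r$ over these sets. Apply Lemma 10 with $\varepsilon=1$ and $z=y^{1/L}$, and put all prime factors above $z$ into $r$. This gives $g(y)\le2\Pi(y)/\Pi(z)\ll1$ for large $y$.

**Step 1: reduction to $g$.** For large $k$ and $K=k(\log k)^2$, we claim that
$$\frac{g(K)}{\Pi(K)}-\frac1{(\log k)^2}\le\delta(k)\le\frac{g(k)}{\Pi(k)}. \tag{5.1}$$
If $R$ is $k$-admissible, the integers whose $k$-smooth part lies in $R$ form a complement of $\{1,\dots,k\}$. Its density is $\Pi(k)^{-1}\sum_{r\in R}1/r$. This proves the upper bound.

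Now let $AB=\mathbb N$ with $|B|=k$. Form $A'$ by adding to $A$ all multiples of the elements of $B$ exceeding $K$. This raises the upper density by at most $k/K$. For every $m$ with no prime factor up to $K$, the $K$-smooth $r$ with $rm\in A'$ form a $K$-admissible set.

Choose $V$ so that the $K$-smooth integers above $V$ have reciprocal sum below $\varepsilon$. Summing over $m\le x$ gives
$$\sum_{a\in A',\,a\le Vx}\frac1a\ge(g(K)-\varepsilon-o(1))\frac{\log x}{\Pi(K)}.$$
So $A'$ has upper density at least $g(K)/\Pi(K)$, which proves (5.1).

**Step 2: $g(y)$ converges.** Fix $0<\varepsilon<1/2$ and take $L\ge1$ from Lemma 10. Choose $v$ so large that, for all $u\ge v$, the ratio of $\exp(\sum_{v<p\le u}1/p)$ to $\log u/\log v$ is within $\varepsilon/2$ of $1$. Fix any $y$ with $\varepsilon\log y\ge L\log v$, and a $y$-admissible $R$ with reciprocal sum at most $g(y)+\varepsilon$.

Let $z\to\infty$, and put $Y_0=z^{\log y/\log v}$ and $Y=Y_0^{1+2\varepsilon}$. To the primes $q\in(v,y]$, in increasing order, assign consecutive runs $I_q$ of the primes above $z$. Make each run as long as possible subject to $\sum_{p\in I_q}1/p\le1/q$. Each sum is then $1/q+O(1/z)$. By Mertens' estimate, for large $z$,
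$$\log p\le(1+\varepsilon)\frac{\log z}{\log v}\log q\qquad(p\in I_q),$$
and the last prime $z'$ used satisfies $Y_0^{1-\varepsilon}\le z'\le Y$.

On integers composed of primes in $(z,z']$, define a completely multiplicative map by $\phi(p)=q$ for $p\in I_q$. Then $\sum_{\phi(n)=r}1/n\le1/r$. A factorization $\phi(n)=rb$ with $r\in R$ and $b\le y$ lifts to $n=r'b'$ with $\phi(r')=r$ and $b'\le Y_0^{1+\varepsilon}$.

Split a $Y$-smooth integer according to the prime ranges $[2,z]$, $(z,z']$ and $(z',Y]$. Apply Lemma 10 to the first part, noting that $z^L\le Y_0^\varepsilon$. Apply the lifting to the second part, and put the whole third part into $r$. This gives
$$g(Y)\le(1+\varepsilon)(g(y)+\varepsilon)\frac{\Pi(Y)}{\Pi(z')}\le(1+\varepsilon)(g(y)+\varepsilon)\Big(\frac{1+2\varepsilon}{1-\varepsilon}+o(1)\Big).$$
Every large $Y$ occurs, and $y$ was any sufficiently large number. Hence $\limsup g\le\liminf g$. By (5.1), $\delta(k)\log k\to\kappa:=e^{-\gamma}\lim g(y)<\infty$.

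**Step 3: $\kappa>1$.** Take $y$-admissible sets $R_y$ with reciprocal sums $g(y)+o(1)$. Let $X(n)$ count the prime factors of $n$ in $(\sqrt y,y]$, with multiplicity. Along a subsequence, all the limits
$$\nu_j=\lim e^{-\gamma}\sum_{r\in R_y,\ X(r)=j}1/r$$
exist, and $\sum_j\nu_j\le\kappa$.

Put $\pi_j=(\log2)^j/(2\,j!)$ and $a=\log2-1/2$. By Mertens' estimates, the $y$-smooth $n$ with $X(n)=j$ have reciprocal sum $\sim e^\gamma\pi_j\log y$. Every $b\le y$ has $X(b)\le1$, and those with $X(b)=1$ have reciprocal sum $\sim a\log y$. Admissibility therefore gives
$$(1-a)\nu_j+a\nu_{j-1}\ge\pi_j\qquad(j\ge0,\ \nu_{-1}=0).$$
Since $\sum\pi_j=1$, we get $\kappa\ge1$.

If $\kappa=1$, all these inequalities are equalities. Then $\nu_j\le\pi_j/(1-a)$, so $\sum\nu_ju^j$ is entire, and
$$(1-a+au)\sum_j\nu_ju^j=2^{u-1}.$$
This is impossible, because the left side has a zero. ∎

## 6. Proof of Theorem 4

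Suppose the theorem fails. Then there are $0<c_0<c<1/\sqrt\pi$ and $0<\eta<1$ such that, for large $x$,
$$\max\{A(x),B(x)\}\le\frac{c_0\sqrt{1-\eta}\;x}{\sqrt{\log\min\{A(x),B(x)\}}}.$$
In particular, both sets have density zero. Call $t\ge0$ *balanced* if $\min\{A(e^t),B(e^t)\}\ge e^{(1-\eta)t}$. For large balanced $s$,
$$A(x),\,B(x)\le c_0x/\sqrt s\qquad(x\ge e^s). \tag{6.1}$$

The unbalanced $t$ form a locally finite union of open intervals, which we call *gaps*. We have $A(x)+B(x)\ge\pi(x)$, and $A(x)-B(x)$ changes in steps of at most $1$. So, for large $t$, the same set stays below $e^{(1-\eta)t}$ throughout a gap.

No gap is unbounded. Otherwise one set, say $A$, would have a convergent reciprocal sum. Dominated convergence would then give $\lfloor x\rfloor\le\sum_{a\in A}B(x/a)=o(x)$.

Put
$$W(t)=\int_0^t\big(A(e^u)+B(e^u)\big)e^{-u}\,du.$$
The reciprocal sums of $A$ and $B$ up to $e^t$ total at most $W(t)+2$.

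Let $(s,s')$ be a gap with $s$ large, in which $A$, say, is the smaller set. Count the pairs with $ab\le x=e^{s+s'}$. Those with $e^s<a\le e^{s'}$ number $O_\eta(xe^{-\eta s})$. Every other pair has $a\le e^s$ or $b\le e^s$. Applying (6.1) at $s'$ gives
$$\lfloor x\rfloor\le c_0x(W(s)+2)/\sqrt{s'}+O_\eta(xe^{-\eta s}).$$
From this, and from (6.1) at $s$, we obtain for large $s$
$$\sqrt{s'}\le cW(s),\qquad W'(t)\le c/\sqrt s\quad(s<t<s'). \tag{6.2}$$

Call the gap *long* if $s'>4s$. By (6.1) and (6.2), for almost all large $t$ outside long gaps,
$$W'(t)\le2c/\sqrt t. \tag{6.3}$$

Put $V(t)=W(t)/\sqrt t$. For a long gap with $s$ large, let $r=\sqrt{s'/s}>2$. By (6.2), $r\le cV(s)$. Hence $V(s)>2/c>4c$, and
$$V(s')\le V(s)/r+cr\le(\tfrac12+c^2)V(s)\le\tfrac56V(s).$$
Between consecutive long gaps, $\sqrt t\,(V(t)-4c)$ is nonincreasing by (6.3). It is positive at the start of the next long gap, so the value of $V$ there is at most $V(s')$. Thus the values of $V$ at the starts of long gaps decrease geometrically while exceeding $2/c$. There are therefore only finitely many long gaps.

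We finish with Raikov's Dirichlet series argument. Since (6.3) now holds for almost all large $t$, as $\varepsilon\to0$ we get
$$2\sqrt{\zeta(1+\varepsilon)}\le\sum_{a\in A}a^{-1-\varepsilon}+\sum_{b\in B}b^{-1-\varepsilon}=(1+\varepsilon)\int_0^\infty W'(t)e^{-\varepsilon t}\,dt\le\frac{2c\sqrt\pi+o(1)}{\sqrt\varepsilon}.$$
This forces $c\ge1/\sqrt\pi$, a contradiction. ∎

## 7. Proof of Theorem 5

Let $\mathbf n=\prod_pp^{v_p}$ be a formal product with independent exponents satisfying $\mathbb P(v_p\ge j)=p^{-j}$. For a condition involving divisibility by finitely many integers, its density equals its probability for $\mathbf n$. Consider the property

$(*)$ almost surely, infinitely many elements of $A$ divide $\mathbf n$.

**Part (a).** Any complement of $A$ contains every integer with no divisor in $A\setminus\{1\}$. So a complement of density zero forces $A\setminus\{1\}$ to be Behrend.

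Conversely, suppose $A\setminus\{1\}$ is Behrend. We first derive $(*)$; compare [HT2]. By (DE), almost surely some element of $A\setminus\{1\}$ divides $\mathbf n$. Fix $y$ and condition on the event that $v_p=0$ for all $p\le y$, which has positive probability. Then almost surely some element of $A\setminus\{1\}$ with no prime factor up to $y$ divides $\mathbf n$. This last event is independent of the conditioning, so it has probability one. Since $y$ is arbitrary, $(*)$ follows.

Given $0<\varepsilon<1$, choose $m$ with $(1-\varepsilon)^m\le\varepsilon$. By $(*)$, there is a finite $A'\subseteq A$, containing $1$, such that the integers with fewer than $m$ divisors in $A'$ have density at most $\varepsilon$.

Include each integer in a set $Y$ independently with probability $\varepsilon$. Then $B'=Y\cup(\mathbb N\setminus A'Y)$ is a complement of $A'$, and $\mathbb EB'(x)\le(3\varepsilon+o(1))x$. Each event $n\in B'$ is independent of all but at most $|A'|^2$ others, so $B'(x)$ has variance $O_{A'}(x)$. Chebyshev's inequality and Borel–Cantelli along the squares show that $B'$ almost surely has upper density at most $3\varepsilon$.

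For each $j$ we can therefore find a finite $A_j\subseteq A$, a complement $B_j$ of $A_j$, and $u_j$ such that $B_j(x)\le2^{-j}x$ for $x\ge u_j$. Arrange that $x_j=u_j\max A_j$ increases to infinity. Then
$$B=(\mathbb N\cap[1,x_1])\cup\bigcup_j\big(B_j\cap[u_j,x_{j+1}]\big)$$
is a complement of $A$, because the $j$-th piece covers the integers in $[x_j,x_{j+1}]$. That piece is finite and has counting function at most $2^{-j}x$ for all $x$. Hence $B$ has density zero.

**Part (b).** Go through the primes in order, putting $p$ in $Q$ whenever this keeps $Q(p)\le f(p)$. Then $Q(x)\le f(x)$. Either every prime in $(x,2x]$ is accepted or one is rejected, so
$$Q(2x)\ge\min\{f(x)-1,\ \pi(2x)-\pi(x)\}.$$
It follows that $\sum Q(n)/n^2=\infty$, and hence $\sum_{p\in Q}1/p=\infty$. So $Q$ is Behrend. Apply (a) to $Q\cup\{1\}$.

**Part (c).** We adapt Erdős's method of counting prime factors of multiples, which is applied to block sequences in [HT2]. Put $x_k=e^{k^\lambda}$. Define $f(x)=x_k/k$ on $[x_k,x_{k+1})$ for $k\ge1$, and $f(x)=1$ on $[1,e)$. Then $f$ is nondecreasing, and $f(x)\le x/(\log x)^{1/\lambda}$ for $x\ge e$. The $k$-th interval contributes $\gg1/k$ to $\sum f(n)/n^2$, so the series diverges.

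Suppose $A(x)\ll f(x)$. By the proof of (a), it suffices to show that $(*)$ fails. The set $A\cap[x_k,x_{k+1})$ has $O(x_k/k)$ elements, so its reciprocal sum is $O(1/k)$. Put $z_k=kx_k$ and $L_k=\log\log z_k=\lambda\log k+O(1)$. Discard two kinds of elements from this set:

- those exceeding $z_k$, whose reciprocal sum is $O(k^{-2})$;
- those $a\le z_k$ with $\Omega(a)\le\eta L_k$, where $\eta>0$ is small.

By (U) with weight $\eta^{\Omega(n)}$ and partial summation, the second kind have reciprocal sum
$$\ll(1+\log k)\,k^{-\lambda(1-\eta-\eta\log(1/\eta))}.$$
Fix $\eta$ so that this is summable in $k$. Then almost surely only finitely many discarded elements divide $\mathbf n$.

Let $A_k$ be the set of elements that remain, and put $\Omega_k(\mathbf n)=\sum_{p\le z_k}v_p$. By the strong law, $\Omega_k(\mathbf n)\sim L_k$ almost surely. So, for large $k$, any $a\in A_k$ dividing $\mathbf n$ satisfies
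$$\Omega_k(\mathbf n/a)\le(1-\eta/2)L_k.$$
Conditionally on $a\mid\mathbf n$, the quotient $\mathbf n/a$ has the same law as $\mathbf n$. Chernoff's bound for the independent events $v_p\ge1$ shows that the displayed inequality has conditional probability $O(k^{-\eta'})$ for some $\eta'>0$. Finally,
$$\sum_k\sum_{a\in A_k}\frac{k^{-\eta'}}a\ll\sum_kk^{-1-\eta'}<\infty.$$
By Borel–Cantelli, almost surely only finitely many elements of $A$ divide $\mathbf n$. ∎

This $f$ also shows that Theorem 2 needs the monotonicity of $F(x)/x$. The pair $F=f$ and $G(x)=x/H_f(x)=o(x)$ satisfies (1.2) but admits no complements.
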